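\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\title[A trace formula for cubic threefolds]{The second fundamental form of
the locus of cubic threefolds: a trace formula and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $II$ be the second fundamental form, for the Siegel metric, of the locus of
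intermediate Jacobians of cubic threefolds in $\cA_5$. The main theorem of a
paper of Colombo, Frediani, Naranjo and Pirola states that $II$ followed by
multiplication in the Jacobian ring is zero. We show that this statement is
false: at every smooth cubic threefold the composition is an isomorphism, equal
to $6$ times the identity under the natural identifications. The proof needs
only Griffiths residues, Euler's formula and the cyclicity of the trace. We
check the result separately at the Fermat cubic, and we locate the step that
fails in the published argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The intermediate Jacobians of smooth cubic threefolds form a $10$-dimensional
locus $\cC$ in the moduli space $\cA_5$ of principally polarized abelian
fivefolds (see \cite{cg}). The way $\cC$ bends inside $\cA_5$, with respect to
the Siegel metric, is measured by its second fundamental form. This tensor
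depends on the Hodge decomposition, and so it is hard to compute. For the
moduli space of curves, Colombo, Pirola and Tortora \cite{cpt} proved that it
becomes algebraic once it is composed with a multiplication map. The analogous
composition for $\cC$ was introduced and studied by Colombo, Frediani, Naranjo
and Pirola in \cite{cfnp}.

Let us recall their setting. Write $q\colon\Omega^1_{\cA_5}|_{\cC}\to
\Omega^1_{\cC}$ for the restriction of forms and $\nabla$ for the Chern
connection of the Siegel metric. The second fundamental form is
\[
II=(q\otimes\Id)\circ\nabla\colon N^*_{\cC/\cA_5}\lra\Sym^2\Omega^1_{\cC}.
\]
Let $X=\{F=0\}$ be a smooth cubic threefold, with Jacobian ideal $J_F$ and
Jacobian ring $R_F$. The conormal and cotangent spaces of $\cC$ at $JX$ are
$J^2_F$ and $R^2_F$. If $m_F$ denotes the product in $R_F$, polarity and
Macaulay duality turn $m_F\circ II$ into an endomorphism
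\begin{equation}\label{composition}
(R^1_F)^*\cong J^2_F\xrightarrow{\ II\ }\Sym^2R^2_F
\xrightarrow{\ m_F\ }R^4_F\cong(R^1_F)^*.
\end{equation}

The main theorem of \cite{cfnp} (Theorem~1.1, restated there as Theorem~8.1)
asserts that \eqref{composition} is zero. \emph{That assertion is false, so we
do not give a proof of it.} Instead we compute \eqref{composition} by a short
direct argument. With the identifications fixed in Section~\ref{sec2}, the
answer is the following (see Theorem~\ref{main}).

\begin{thm}\label{intro}
For every smooth cubic threefold, $m_F\circ II=6\cdot\Id$. In particular, $II$
is injective, and its image meets the kernel of $m_F$ only in $0$.
\end{thm}

Other conventions for the dualities or for $\Sym^2$ can multiply the constant
$6$ by a non-zero number, but they cannot make it vanish.

The argument of \cite{cfnp} goes through conic bundles, Prym varieties, Gaussian
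maps of plane quintics, a Del Pezzo surface and polar quadrics of rank $3$. It
first concludes that \eqref{composition} is a scalar
\cite[Theorem~6.8]{cfnp}. This statement is correct and is due to those
authors; we obtain a new proof of it. Their evaluation of the scalar relies on
\cite[Proposition~6.5]{cfnp}, and we show at the end of Section~\ref{sec5} that
this proposition does not hold. We are not aware of an earlier correction. The
vanishing is quoted in \cite{cfnp2}, where the corresponding composition for
$(2,2)$-threefolds in $\mathbb P^2\times\mathbb P^2$ is found to be non-zero.
By Theorem~\ref{intro}, the two families behave alike in this respect.

Our proof takes place on the space of cubic forms. There the partial
derivatives of $F$ are a frame of the conormal bundle, and we differentiate
them. The result involves a single transcendental object, a linear map $\pi$
from quartics to linear forms, which is explicitly known on the Jacobian ideal.
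The matrix entries of $m_F\circ II$ are traces. After exchanging two factors
under the trace, Euler's formula shows that $\pi$ is needed only on the
Jacobian ideal, and we are left with the subtraction $21-12-3=6$.

The residue calculus that we use is that of Griffiths \cite{gr} and
Carlson--Griffiths \cite{carl_g}. It has been applied to other second-order
invariants of hypersurfaces by Maclean \cite{maclean} and Allaud \cite{allaud}.
The symmetries of the Fermat cubic, which we use as a check, are a standard
tool; Fassina \cite{fassina} has recently used them to study the derivative of
the Fano normal function. No result of \cite{cfnp} enters the proof of
Theorem~\ref{intro}.

The paper is organized as follows. Section~\ref{sec2} collects the classical
facts that we need. In Section~\ref{sec3} we give a formula for $II$
(Proposition~\ref{formula}) and express $m_F\circ II$ by traces
(Lemma~\ref{trace}). In Section~\ref{sec4} we compute $II$ at the Fermat cubic
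(Proposition~\ref{fermat}). This is already a counterexample to the vanishing,
and it is not used afterwards. In Section~\ref{sec5} we prove the main theorem
and compare it with \cite{cfnp}.

\section{Notation and preliminaries}\label{sec2}

Put $V=\mathbb C^5$ and $S=\mathbb C[x_0,\dots,x_4]=\bigoplus S^d$, so that
$S^1=V^*$. We write $\partial_i=\partial/\partial x_i$, and
$\partial_v=\sum v_i\partial_i$ for $v\in V$. Thus $\partial_va=a(v)$ for
$a\in S^1$. Let $U\subset S^3$ be the open set of equations of smooth cubic
threefolds; its tangent space at any point is $S^3$. For $F\in U$, the polar
quadric of $v$ is $F_v:=\partial_vF$. Euler's formula gives
\begin{equation}\label{euler}
\sum_i x_i\,\partial_iF_v=2F_v.
\end{equation}

\subsection*{Jacobian rings}
The Jacobian ideal $J_F$ is generated by the $F_v$, and $R_F=S/J_F$. Since
$X=\{F=0\}$ is smooth, $v\mapsto F_v$ is an isomorphism from
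$V=(R^1_F)^*$ to $J^2_F$. This is the first identification in
\eqref{composition}. By Macaulay's theorem, $R^5_F$ has dimension $1$ and the
products $R^i_F\times R^{5-i}_F\to R^5_F$ are perfect pairings (see
\cite[Chapter~6]{voisin}).

\subsection*{Residues}
Let $\Omega=\sum(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge
dx_4$. For $P\in S^{3k-5}$, we denote by
\[
[P/F^k]\in H^3(X,\mathbb C)=H^{2,1}(X)\oplus H^{1,2}(X)
\]
the residue of $P\Omega/F^k$. Let $\nabla^{GM}$ be the Gauss--Manin connection
over $U$. In the next statement, (1)--(3) are due to Griffiths \cite{gr} (see
also \cite[Chapter~6]{voisin}). Part (4) is the cup product formula of
\cite{carl_g}, combined with (2).

\begin{prop}\label{classical}
Let $F\in U$.
\begin{enumerate}
\item The map $a\mapsto[a/F^2]$ is an isomorphism $S^1\to H^{2,1}(X)$, which
depends holomorphically on $F$.
\item For $a\in S^1$ and $G\in S^3$, we have
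$\nabla^{GM}_G[a/F^2]=-2\,[aG/F^3]$.
\item For $A\in S^2$ and $v\in V$, we have $2\,[AF_v/F^3]=[\partial_vA/F^2]$.
\item There is an isomorphism $\lambda=\lambda_F\colon R^5_F\to\mathbb C$ such
that, for $a,b\in S^1$ and $G\in S^3$,
\[
\int_X[a/F^2]\cup\nabla^{GM}_G[b/F^2]=\lambda(abG).
\]
\end{enumerate}
\end{prop}

The constants in (2) and (3) matter, and they are easy to verify. Part (2) is
the derivative of $a\Omega/(F+tG)^2$ at $t=0$, and part (3) expresses the
exactness of the form $\partial_v(A/F^2)\,\Omega$ on $\mathbb P^4\setminus X$.

The last identification in \eqref{composition} sends $P\in R^4_F$ to the linear
form $a\mapsto\lambda(aP)$ on $R^1_F$.

\subsection*{The period map and the Siegel metric}
All statements on $\cC$ and $\cA_5$ are meant in the orbifold sense, that is,
after lifting locally to the Siegel space. The period map $U\to\cC$ is a
submersion, and it identifies $T_{\cC,JX}$ with $R^3_F$. Since $II$ is a tensor,
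we may compute it after pulling back all bundles and connections to $U$.

Let $\cE$ be the Hodge bundle, with fiber $H^{2,1}(X)$ at $JX$. We use the
standard description of the Siegel metric (see \cite{cpt}), which is also the
one used in \cite{cfnp}. One has $\Omega^1_{\cA_5}=\Sym^2\cE$, where
$\omega\cdot\omega'$ is the covector
$\xi\mapsto\int\omega\cup\nabla^{GM}_\xi\omega'$. Up to a constant factor, the
Siegel metric is induced by the Hodge metric of $\cE$. Hence $\nabla$ is induced,
through the Leibniz rule, by the Chern connection of $\cE$. We denote the latter
by $\nabla$ too; it is given by
\begin{equation}\label{chern}
\nabla\omega=(\nabla^{GM}\omega)^{2,1}.
\end{equation}

By Proposition~\ref{classical}(1), the pullbacks of $\cE$ and
$\Omega^1_{\cA_5}$ to $U$ are the trivial bundles with fibers $S^1$ and $S^2$.
By Proposition~\ref{classical}(4), the map $q$ sends $A\in S^2$ to the covector
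$G\mapsto\lambda(AG)$. So, by Macaulay's theorem, the conormal sequence of $\cC$
at $JX$ is
\[
0\lra J^2_F\lra S^2\stackrel{q}{\lra}R^2_F\lra0.
\]

We regard $\Sym^2R^2_F$ as the space of symmetric tensors in
$R^2_F\otimes R^2_F$, and $m_F(A\otimes B)=AB$. Let $\Gamma\in J^2_F$, and extend
it to a local section $\widetilde\Gamma$ of the conormal bundle over $U$. By
definition, the tensor $II(\Gamma)=\sum_rA_r\otimes B_r$ is characterized by
\begin{equation}\label{defII}
II(\Gamma)(G):=\sum_r\lambda(B_rG)\,A_r=q\bigl(\nabla_G\widetilde\Gamma\bigr)
\qquad\text{for all }G\in S^3.
\end{equation}

\section{The second fundamental form on polar quadrics}\label{sec3}

Fix $F\in U$. The Hodge decomposition defines a linear map
$\pi\colon S^4\to S^1$ by
\[
[\pi(P)/F^2]=2\,[P/F^3]^{2,1}.
\]
Viewing $a\in S^1$ as a constant section of $\cE$, we get from \eqref{chern} and
Proposition~\ref{classical}(2) that
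\begin{equation}\label{connection}
\nabla_Ga=-\pi(aG)\qquad(G\in S^3).
\end{equation}
Proposition~\ref{classical}(3) gives the values of $\pi$ on the Jacobian ideal:
\begin{equation}\label{reduction}
\pi(AF_v)=\partial_vA\qquad(A\in S^2,\ v\in V).
\end{equation}

\begin{prop}\label{formula}
For $v\in V$ and $G\in S^3$, the class $II(F_v)(G)\in R^2_F$ is represented by
the quadric
\[
\partial_vG-\sum_i\pi(x_iG)\,\partial_iF_v.
\]
\end{prop}

\begin{proof}
For fixed $v$, the map $F\mapsto F_v$ is a section of the conormal bundle over
$U$. It is linear in $F$, so its ordinary derivative in the direction $G$ is
$\partial_vG$. By the Leibniz rule, its covariant derivative is
$\partial_vG+\sum_i(\nabla_Gx_i)\,\partial_iF_v$. Now apply \eqref{connection}
and \eqref{defII}.
\end{proof}

\begin{lem}\label{trace}
For $\Gamma\in J^2_F$ and $a\in S^1$, the number
$\lambda\bigl(a\cdot m_F(II(\Gamma))\bigr)$ is the trace of the endomorphism
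$A\mapsto II(\Gamma)(aA)$ of $R^2_F$.
\end{lem}

\begin{proof}
If $II(\Gamma)=\sum_rA_r\otimes B_r$, the endomorphism is
$A\mapsto\sum_r\lambda(aAB_r)A_r$. Its trace is $\sum_r\lambda(aA_rB_r)$.
\end{proof}

\section{The Fermat cubic}\label{sec4}

In this section $F=\frac13(x_0^3+\dots+x_4^3)$. Then
$J_F=(x_0^2,\dots,x_4^2)$, and the square-free monomials are a basis of $R_F$.
In particular, $c:=\lambda(x_0x_1x_2x_3x_4)$ is not zero. We write
$A\odot B=A\otimes B+B\otimes A$.

\begin{prop}\label{fermat}
At the Fermat cubic we have
\[
II(x_0^2)=\frac1c\,\bigl(x_1x_2\odot x_3x_4+x_1x_3\odot x_2x_4
+x_1x_4\odot x_2x_3\bigr).
\]
Hence $m_F(II(x_0^2))=\frac6c\,x_1x_2x_3x_4$, which is not zero in $R^4_F$.
\end{prop}

\begin{proof}
Let $g$ be a diagonal matrix whose diagonal entries are cube roots of unity. It
induces an automorphism of $X$, so it preserves the Hodge decomposition, and
$g^*[P/F^k]=\det(g)\,[g^*P/F^k]$. Therefore $\pi$ commutes with the group
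$(\mathbb Z/3)^5$ of these matrices. The character of a monomial under this
group is its vector of exponents modulo $3$.

Let $G$ be a square-free cubic monomial. At least three exponents of $x_iG$ are
non-zero modulo $3$, so the character of $x_iG$ does not occur in $S^1$. Thus
$\pi(x_iG)=0$ for all $i$, and Proposition~\ref{formula} gives
\[
II(x_0^2)(G)=\partial_0G.
\]
This equals $x_jx_k$ if $G=x_0x_jx_k$, and it is zero if $x_0$ does not divide
$G$. The tensor in the statement takes the same values under the contraction
\eqref{defII}. Since these $G$ are a basis of $R^3_F$, the two tensors are equal.
\end{proof}

\begin{rem}
This computation uses neither \eqref{reduction} nor Lemma~\ref{trace}. It gives
$\lambda\bigl(x_0\cdot m_F(II(x_0^2))\bigr)=6$, and so it is a separate check of
the constant found below.
\end{rem}

\section{Main theorem}\label{sec5}

Under the identifications of Section~\ref{sec2}, Theorem~\ref{intro} reads as
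follows.

\begin{thm}\label{main}
For all $F\in U$, $v\in V$ and $a\in S^1$, we have
\[
\lambda\bigl(a\cdot m_F(II(F_v))\bigr)=6\,a(v).
\]
\end{thm}

We need one elementary trace.

\begin{lem}\label{monomials}
The endomorphism $P\mapsto\partial_v(aP)$ has trace $6\,a(v)$ on $S^1$ and
$21\,a(v)$ on $S^2$.
\end{lem}

\begin{proof}
By bilinearity, we may assume that $\partial_v=\partial_i$ and $a=x_j$. We use
the monomial basis of $S^d$. If $i\neq j$, all diagonal entries vanish. If
$i=j$, a monomial $P$ is an eigenvector with eigenvalue $1+\deg_{x_i}P$. The
average of $\deg_{x_i}P$ is $d/5$, so the trace is $(1+d/5)\dim S^d$. Finally,
$\dim S^1=5$ and $\dim S^2=15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the endomorphism of $S^2$ given by
\[
T(A)=\partial_v(aA)-\sum_i\pi(ax_iA)\,\partial_iF_v.
\]
By Proposition~\ref{formula}, it lifts the endomorphism $A\mapsto II(F_v)(aA)$
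of $R^2_F=S^2/J^2_F$. So Lemma~\ref{trace} gives
\begin{equation}\label{difference}
\lambda\bigl(a\cdot m_F(II(F_v))\bigr)=\tr T-\tr\bigl(T|_{J^2_F}\bigr).
\end{equation}

We start with $\tr T$. The sum in the definition of $T$ is
$\sum_i\psi_i\phi_i(A)$, where
\[
\phi_i\colon S^2\to S^1,\quad A\mapsto\pi(ax_iA),\qquad\qquad
\psi_i\colon S^1\to S^2,\quad b\mapsto b\,\partial_iF_v.
\]
Composing in the opposite order and using \eqref{euler} and \eqref{reduction},
we find
\[
\sum_i\phi_i\psi_i(b)=\pi\Bigl(ab\sum_ix_i\,\partial_iF_v\Bigr)
=2\,\pi(abF_v)=2\,\partial_v(ab).
\]
Since $\tr(\psi_i\phi_i)=\tr(\phi_i\psi_i)$, Lemma~\ref{monomials} yields
\[
\tr T=21\,a(v)-2\cdot6\,a(v)=9\,a(v).
\]

Next, let $w\in V$. By \eqref{reduction}, we have
$\pi(ax_iF_w)=a(w)x_i+w_ia$. Hence, by \eqref{euler},
\begin{align*}
T(F_w)&=a(v)F_w+a\,\partial_vF_w-2a(w)F_v-a\,\partial_wF_v\\
&=a(v)F_w-2a(w)F_v.
\end{align*}
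Thus $T$ acts on $J^2_F\cong V$ as $w\mapsto a(v)w-2a(w)v$, and
\[
\tr\bigl(T|_{J^2_F}\bigr)=5\,a(v)-2\,a(v)=3\,a(v).
\]
Substituting the two traces in \eqref{difference}, we get $6\,a(v)$.
\end{proof}

\begin{cor}
At every point of $\cC$, the second fundamental form is injective, and
\[
\Sym^2R^2_F=\Im(II)\oplus\Ker(m_F).
\]
In particular, there is no smooth cubic threefold for which
$\Im(II)\subset\Ker(m_F)$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the map $m_F\circ II\colon J^2_F\to R^4_F$ is an
isomorphism of $5$-dimensional spaces.
\end{proof}

\subsection*{Comparison with the Prym approach}
We now explain where the proof in \cite{cfnp} breaks down. Only here do we use
the constructions of that paper.

Let $l=\mathbb P(L)\subset X$ be a general line, and let $(Q,\alpha)$ be the
associated plane quintic with its $2$-torsion line bundle. The codifferential of
the Prym map at $(Q,\alpha)$ is a map
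$m_\alpha\colon S^2\to H^0(Q,\omega_Q^{\otimes2})$. By
\cite[Proposition~2.1(7) and diagram~(3.3)]{cfnp}, its kernel is
\[
I_2=\{F_v\mid v\in L\},
\]
and its image $W$ is the annihilator of the tangent plane
$T_l\subset H^1(Q,T_Q)$ to the Fano surface of $X$. As $(X,l)$ varies, the
spaces $I_2$ form a bundle, with second fundamental form
$\widetilde{II}(\Gamma)(\xi)=m_\alpha(\nabla_\xi\widetilde\Gamma)$. Here
$\widetilde\Gamma$ is a local section of that bundle through $\Gamma$. By
\cite[Theorem~6.3]{cfnp}, the Hodge--Gaussian map
$\rho\colon I_2\to H^0(Q,\omega_Q^{\otimes2})^{\otimes2}$ satisfies
$\rho(\Gamma)(\xi)=\widetilde{II}(\Gamma)(\xi)$, up to a non-zero constant.

Proposition~6.5 of \cite{cfnp} asserts that $\rho(I_2)\subset W\otimes W$. This
would force $\widetilde{II}(\Gamma)(\xi)=0$ for all $\Gamma\in I_2$ and
$\xi\in T_l$, and the reason given there is that the periods are constant along
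the Fano surface. The periods are indeed constant, but the subspace $I_2$ moves
with the line.

\begin{prop}\label{fano}
For every non-zero $\xi\in T_l$, there is a quadric $\Gamma\in I_2$ such that
$\widetilde{II}(\Gamma)(\xi)\neq0$. Hence $\rho(I_2)\not\subset W\otimes W$.
\end{prop}

\begin{proof}
The Fano surface is a smooth subvariety of the Grassmannian (see \cite{cg}), so
$\xi$ is a non-zero element of $\Hom(L,V/L)$. Choose $v\in L$ with
$\xi(v)\neq0$. Take an arc of lines $\mathbb P(L_t)\subset X$ tangent to $\xi$,
and a holomorphic family $v(t)\in L_t$ with $v(0)=v$. Then $v'(0)\notin L$. The
quadrics $F_{v(t)}$ form a section of the bundle of the $I_2$ along the arc.
Since $X$ is fixed, $\nabla$ is the ordinary derivative along the arc. Therefore
$\widetilde{II}(F_v)(\xi)=m_\alpha(F_{v'(0)})$, and this is not zero because
$F_{v'(0)}\notin I_2$.
\end{proof}

The inclusion $\rho(I_2)\subset W\otimes W$ is used in
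\cite[Theorem~6.6]{cfnp} to identify $m_F\circ II|_{I_2}$ with
$\tilde\tau\circ\mu_2$. Here $\mu_2$ is the second Gaussian map, and
$\tilde\tau\colon H^0(Q,\omega_Q^{\otimes4})\to R^4_F$ is the map constructed in
\cite[Section~5]{cfnp}. The explicit computations of \cite[Section~8]{cfnp}
concern $\tilde\tau\circ\mu_2$. We do not dispute them, but without that
identification they do not imply the vanishing of $m_F\circ II$.

\end{document}
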